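\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section} \swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\epsilon}

\begin{document}

\title[Invariant sets for jump-diffusions]{Invariant sets and manifolds with corners for jump-diffusions}
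\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize stochastic invariance of an arbitrary locally closed subset of a Hilbert space for semilinear stochastic partial differential equations driven by Wiener processes and Poisson random measures. The coefficients are locally Lipschitz, the semigroup is any $C_0$-semigroup, and the jumps may have infinite variation. For locally compact sets, continuity of the coefficients suffices. In particular, the invariance theorem of Filipovi\'c, Tappe and Teichmann extends to $C^2$-submanifolds with corners and continuous coefficients. We also show that the solutions have c\`adl\`ag paths without any contractivity of the semigroup.
\end{abstract}
\keywords{Stochastic partial differential equation, stochastic invariance, Nagumo condition, submanifold with corners, jump-diffusion, maximal inequality}
\subjclass[2020]{60H15, 60G17}
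\maketitle

\section{Introduction}

Let $A$ generate a $C_0$-semigroup $(S_t)_{t\ge0}$ on a separable Hilbert space $H$. We are concerned with the stochastic partial differential equation (SPDE)
\begin{equation}\label{SPDE}
\left\{
\begin{aligned}
dr_t&=(Ar_t+\alpha(r_t))dt+\sum_{j\in\N}\sigma^j(r_t)d\beta^j_t+\int_E\gamma(r_{t-},x)(\mu(dt,dx)-F(dx)dt)\\
r_0&=h_0,
\end{aligned}\right.
\end{equation}
where the $\beta^j$ are independent standard Wiener processes and $\mu$ is a Poisson random measure with compensator $dt\otimes F(dx)$. The \emph{invariance problem} asks for which coefficients the solutions starting in a set $K\subset H$ remain in $K$.

Filipovi\'c, Tappe and Teichmann \cite[Theorem~2.4]{FTT} solved this problem for finite dimensional $C^3$-submanifolds with boundary. They assume locally Lipschitz coefficients, $\sigma^j\in C^1$, and a pointwise bound on $\gamma$ and its Lipschitz constants which lies in $L^2(F)\cap L^4(F)$. Their global result \cite[Theorem~2.8]{FTT} also needs a pseudo-contractive semigroup. We remove these restrictions in two ways. For locally Lipschitz coefficients we solve the problem for \emph{every} locally closed set and \emph{every} $C_0$-semigroup. For merely continuous coefficients we solve it for every locally compact set, and we obtain explicit conditions on $C^2$-submanifolds with corners. Some such alternative is unavoidable, since Peano's theorem fails in infinite dimension \cite{Godunov}.

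The closest earlier results are the following. For Wiener noise, $C^2$-submanifolds are treated in \cite{Filipovic} and, with continuous coefficients, in \cite{BT}. Closed sets are treated in \cite{Nakayama} for smooth volatilities by means of a support theorem; see also \cite{NT}. Goreac \cite{Goreac} relates approximate viability for controlled equations to a quasi-tangency condition, in the spirit of the stochastic tangent sets of \cite{ADP}. Abi Jaber and Tappe \cite{AJT} consider $A=0$ and closed sets with the Heine--Borel property, assuming smoothness of $\sigma$ or of its square. In the presence of jumps, closed subsets of $\R^d$ are covered by \cite{AJ,Veerman}. In infinite dimension, the results with jumps that we know of concern manifolds \cite{FTT} or convex cones; see \cite{Tappe} and its references.

Let us describe our conditions for a general set $K$ when the $\sigma^j$ are of class $C^1$. We write $d(\cdot,K)$ for the distance to $K$ and put
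\begin{equation}\label{bn}
\begin{aligned}
\rho_n(h)&:=\frac12\sum_{j\le n}D\sigma^j(h)\sigma^j(h),\\
b_n(h)&:=\alpha(h)-\rho_n(h)-\int_{\{\|\gamma(h,x)\|>1/n\}}\gamma(h,x)F(dx).
\end{aligned}
\end{equation}
For $v\ge0$ let
\[
K[v]:=\{\E Y: Y\text{ is a $\overline K$-valued random variable with }\E\|Y-\E Y\|^2\le v\}.
\]
Thus $K[v]$ lies between $\overline K$ and its closed convex hull. We shall prove that $K$ is invariant if and only if for all $h\in K$
\begin{align}
\label{J}&h+\gamma(h,x)\in\overline K\quad\text{for $F$-almost all }x\in E,\\
\label{S}&\liminf_{s\downarrow0}\frac1s\,d(h\pm s\sigma^j(h),K)=0\quad\text{for all $j\in\N$ and both signs},\\
\label{N}&\liminf_{n\to\infty}\,\liminf_{t\downarrow0}\frac1t\,d\big(S_th+tb_n(h),K[vt]\big)=0\quad\text{for all }v>0.
\end{align}
The first condition keeps the jumps in $\overline K$, and the second makes the volatilities tangential. The third is Nagumo's condition for the corrected drift, with $K$ slightly thickened. The thickening absorbs the small jumps, and in general it cannot be omitted (Example~\ref{ex-lattice}). Neither the series nor the integral in \eqref{bn} has to converge as $n\to\infty$.

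The proof constructs $\overline K$-valued approximate solutions with state dependent step sizes, as in deterministic viability theory \cite{CNV}. To exclude an accumulation of the steps we need pathwise control of stochastic convolutions. The usual tool is a unitary dilation \cite{HS}, which requires contractivity. For general semigroups, Veraar and van Winden \cite{VW} have recently shown that path continuity can fail for square integrable predictable integrands, whereas it holds for deterministic ones. We prove a maximal inequality for \emph{bounded} integrands, jumps included, which holds for all $C_0$-semigroups. It also yields c\`adl\`ag solutions of \eqref{SPDE}, a point left open in \cite[Remark~2.9]{FTT}. For locally compact sets we use the positive maximum principle, as do \cite{AJ,AJT}.

Section~\ref{sec-main} contains the main results and Section~\ref{sec-aux} the estimates for stochastic convolutions. The local analysis is carried out in Section~\ref{sec-closed} for locally closed sets, in Section~\ref{sec-compact} for locally compact sets, and in Section~\ref{sec-manifold} for submanifolds. Section~\ref{sec-global} gives the global analysis and completes the proofs.

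\section{Statement of the main results}\label{sec-main}

Let $F$ be a $\sigma$-finite measure on a standard Borel space $E$.\footnote{The Blackwell spaces of \cite{FTT} give nothing more: once the atoms of the $\sigma$-field are identified with points, $F$ is carried by a standard Borel subset.} A \emph{basis} is a filtered probability space satisfying the usual conditions, together with $(\beta^j)$ and $\mu$ relative to its filtration. We set
\[
\mathcal H:=\ell^2(H)\oplus L^2(F;H),\qquad G(h):=\big((\sigma^j(h))_{j\in\N},\gamma(h,\cdot)\big).
\]
Operators on $H$ act on $\mathcal H$ componentwise. For a predictable $\mathcal H$-valued process $g$ we write $\int g\,dM$ for the sum of the Wiener integrals and the compensated Poisson integral of its components, and $gM_t:=\int_0^tg\,dM$ if $g$ is constant. Our standing assumptions are:
\begin{itemize}
\item $\gamma$ is measurable, and $\alpha:H\to H$ and $G:H\to\mathcal H$ are continuous.
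\item $K\subset H$ is nonempty and locally closed, that is, open in $\overline K$.
\end{itemize}
We call the coefficients \emph{(locally) Lipschitz} if $\alpha$ and $G$ are. The hypotheses of \cite{FTT} imply that they are locally Lipschitz.

A \emph{local solution} with lifetime $\tau>0$ is a c\`adl\`ag adapted process $r$ such that for all $\zeta\in\D(A^*)$ and $t\ge0$
\[
\la\zeta,r_{t\wedge\tau}\ra=\la\zeta,h_0\ra+\int_0^{t\wedge\tau}\big(\la A^*\zeta,r_s\ra+\la\zeta,\alpha(r_s)\ra\big)ds+\Big\la\zeta,\int_0^{t\wedge\tau}G(r_{s-})dM_s\Big\ra.
\]
As usual, this is equivalent to being a c\`adl\`ag local mild solution.

\begin{definition}
The set $K$ is \emph{prelocally invariant} if for each $h_0\in K$ there are a basis and a local solution with lifetime $\tau>0$ such that almost surely $r_{t-}\in K$ and $r_t\in\overline K$ for all finite $t\in(0,\tau]$. It is \emph{locally invariant} if one can also achieve $r_t\in K$.
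\end{definition}

For locally Lipschitz coefficients the basis may be prescribed (Proposition~\ref{prop-exist}), so this is the notion of \cite{FTT}. If $h+\gamma(h,x)\in K$ for $F$-almost all $x$ and all $h\in K$, then prelocal invariance implies local invariance (Lemma~\ref{lem-jumps}).

Consider the Euler step
\[
\xi_t(h):=S_th+t\alpha(h)+G(h)M_t .
\]
The following is a pointwise version, with jumps, of the quasi-tangency condition of \cite{Goreac}:
\begin{equation}\label{T}
\liminf_{t\downarrow0}\frac1t\inf_Y\Big(\|\E[Y-\xi_t(h)]\|+\E\|Y-\xi_t(h)\|^2\Big)=0.
\end{equation}
The infimum runs over all square integrable $\overline K$-valued random variables $Y$ on any probability space carrying the noise.

\begin{theorem}\label{thm-1}
Suppose that the coefficients are locally Lipschitz. Then the following statements are equivalent:
\begin{enumerate}
\item $K$ is prelocally invariant.
\item Condition \eqref{T} holds for all $h\in K$.
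\end{enumerate}
If each $\sigma^j$ is of class $C^1$, they are also equivalent to:
\begin{enumerate}
\item[(3)] Conditions \eqref{J}--\eqref{N} hold for all $h\in K$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm-2}
Suppose that $\alpha$ and $G$ are Lipschitz on bounded sets and of linear growth. Then on every basis and for every $h_0\in H$ equation \eqref{SPDE} has a unique c\`adl\`ag solution on $\R_+$. If $K$ is closed, the statements of Theorem~\ref{thm-1} hold if and only if, for every $h_0\in K$, this solution almost surely never leaves $K$.
\end{theorem}

For convex $K$ we have $K[v]=\overline K$. The thickening also disappears in the following situation.

\begin{corollary}\label{cor}
In Theorem~\ref{thm-1}(3), suppose that $b_n\to b$ pointwise on $K$ for a locally Lipschitz map $b:H\to H$. Then \eqref{N} may be replaced by
\begin{equation}\label{Nclassical}
\liminf_{t\downarrow0}\frac1t\,d(S_th+tb(h),K)=0.
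\end{equation}
\end{corollary}

\begin{example}\label{ex-lattice}
In general $K[vt]$ cannot be replaced by $K$ in \eqref{N}. Let $H=E=\ell^2$ with unit vectors $e_k$, let $A$, $\alpha$ and $\sigma^j$ vanish, and put
\[
\gamma(h,x)=x,\qquad F=\sum_{k\ge1}2^k\big(\delta_{2^{1-k}e_k}+2\delta_{-2^{-k}e_k}\big).
\]
The compensators cancel in each coordinate, so $K=\{h:h_k\in2^{-k}\mathbb Z\text{ for all }k\}$ is invariant. For $2^{-k}\le1/n<2^{1-k}$ we have $b_n=-2e_k$. Hence $d(h+tb_n,K)=2t$ for small $t$.
\end{example}

We turn to continuous coefficients. Let $\mathcal T$ be the space of functions
\[
\varphi(h)=f(\la\zeta_1,h\ra,\dots,\la\zeta_n,h\ra),\qquad n\in\N,\quad\zeta_1,\dots,\zeta_n\in\D(A^*),
\]
where $f\in C^2(\R^n)$ is bounded together with its first two derivatives.

\begin{theorem}\label{thm-3}
Let $K$ be locally compact. Then $K$ is prelocally invariant if and only if for all $h\in K$ we have \eqref{J} and, for every $\varphi\in\mathcal T$ such that $\varphi|_K$ has a local maximum at $h$, the vector $\zeta=\nabla\varphi(h)$ satisfies
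\begin{align}
\label{V}&\la\zeta,\sigma^j(h)\ra=0\quad\text{for all }j\in\N,\qquad\int_E|\la\zeta,\gamma(h,x)\ra|F(dx)<\infty,\\
\label{Dr}&\la A^*\zeta,h\ra+\la\zeta,\alpha(h)\ra+\frac12\sum_jD^2\varphi(h)(\sigma^j(h),\sigma^j(h))\le\int_E\la\zeta,\gamma(h,x)\ra F(dx).
\end{align}
\end{theorem}

A set $\M\subset H$ is an $m$-dimensional \emph{$C^2$-submanifold with corners} if each of its points has a neighborhood in $\M$ which is the homeomorphic image of a relatively open set $V\subset[0,\infty)^m$ under a \emph{parametrization} $\phi$. By this we mean a map which is $C^2$ on an open subset of $\R^m$ containing $V$ and has injective derivative. For $h=\phi(y)$ we use the following notation:
\begin{itemize}
\item $T_h\M:=D\phi(y)\R^m$, and $\Pi_h^\perp$ is the orthogonal projection on $(T_h\M)^\perp$.
\item $I(h):=\{i:y_i=0\}$, and $\eta^1_h,\dots,\eta_h^m$ is the basis of $T_h\M$ dual to $\partial_1\phi(y),\dots,\partial_m\phi(y)$. For $i\in I(h)$ the vector $\eta_h^i$ is an inward normal to the $i$-th face.
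\item $\vartheta^j:=(\la\eta^i_h,\sigma^j(h)\ra)_{i\le m}\in\R^m$ and $q(h):=\frac12\sum_jD^2\phi(y)(\vartheta^j,\vartheta^j)$.
\end{itemize}

\begin{theorem}\label{thm-4}
A finite dimensional $C^2$-submanifold with corners $K=\M$ is prelocally invariant if and only if for all $h\in\M$ we have \eqref{J} and, for some (equivalently, every) parametrization around $h$,
\begin{align}
\label{M1}&h\in\D(A),\\
\label{M2}&\sigma^j(h)\in T_h\M\quad\text{and}\quad\la\eta^i_h,\sigma^j(h)\ra=0,\qquad j\in\N,\ i\in I(h),\\
\label{M3}&\int_E|\la\eta^i_h,\gamma(h,x)\ra|F(dx)<\infty,\qquad i\in I(h),\\
\label{M4}&Ah+\alpha(h)-q(h)-\int_E\Pi^\perp_h\gamma(h,x)F(dx)\in T_h\M,\\
\label{M5}&\la\eta^i_h,Ah+\alpha(h)-q(h)\ra-\int_E\la\eta^i_h,\gamma(h,x)\ra F(dx)\ge0,\qquad i\in I(h).
\end{align}
In this case $A$ is continuous on $\M$, and the local solutions in $\M$ are strong solutions.
\end{theorem}

\begin{remark}
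Suppose that $\sigma^j\in C^1$ and that \eqref{M2} holds on $\M$. Differentiating $\sigma^j\circ\phi=D\phi\,\vartheta^j$ in the direction $\vartheta^j$, as in \cite[Appendix, Lemma~3.13]{FTT}, shows that
\[
D\sigma^j(h)\sigma^j(h)-D^2\phi(y)(\vartheta^j,\vartheta^j)
\]
lies in $T_h\M$ and is orthogonal to $\eta^i_h$ for $i\in I(h)$. So $q(h)$ may be replaced by $\lim_n\rho_n(h)$ whenever this limit exists. Under the hypotheses of \cite{FTT} we recover precisely the conditions of their Theorem~2.4.
\end{remark}

\begin{example}
The conclusion $\M\subset\D(A)$ fails for manifolds of class $C^{1,\theta}$, for every $\theta<1$. Regard $H=\ell^2(\N;\mathbb C)$ as a real Hilbert space, and put
\[
(Ah)_k=-\tfrac12k^2h_k,\qquad\phi(y)=(k^{-5/2}e^{iky})_{k\in\N},\qquad\sigma^1(h)=|h_1|\phi'(\arg h_1).
\]
All other coefficients vanish. We have $\|\phi'(y)-\phi'(y')\|^2\le\sum_kk^{-3}\min(4,k^2|y-y'|^2)$, so $\M=\phi(\R)$ is an embedded circle of class $C^{1,\theta}$ for all $\theta<1$. By It\^o's formula in each coordinate, $\phi(y+\beta^1)$ solves \eqref{SPDE}. Thus $\M$ is invariant, although $\M\cap\D(A)=\emptyset$.
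\end{example}

\section{Notation and auxiliary results about stochastic convolutions}\label{sec-aux}

We write $\Lambda_T:=\sup_{t\le T}\|S_t\|$, and $B_\eps(h)$ for the open ball. The letter $c$ denotes constants which may change from line to line. The next lemma combines the dyadic decomposition of Rademacher and Menshov with a truncation adapted to the scale, a device familiar from chaining.

\begin{lemma}\label{lem-max}
Let $(\G_m)_{m\ge0}$ be a filtration and let $0=\tau_0\le\tau_1\le\dots\le T$, where $\tau_m$ is $\G_{m-1}$-measurable. Put $\delta_m=\tau_m-\tau_{m-1}$. Let $(d_m)$ be $H$-valued martingale differences with $\E[\|d_m\|^2\,|\,\G_{m-1}]\le L^2\delta_m$ for a constant $L$. Then $X_n:=\sum_{m\le n}S_{\tau_n-\tau_m}d_m$ converges almost surely, and with a universal constant $c$
\begin{equation}\label{max}
\E\sup_n\|X_n\|^2\le c\Lambda_T^4(L^2T)^{2/3}\Big(\sum_m\E\|d_m\|^2\Big)^{1/3}.
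\end{equation}
\end{lemma}

\begin{proof}
For \eqref{max} we may assume $L=T=1$ by scaling, and that the sequence is finite by monotone convergence. Write $\Lambda=\Lambda_1$, $\E_m=\E[\,\cdot\,|\G_{m-1}]$ and $\theta^2=\sum_m\E\|d_m\|^2\le1$. Note that $d_m=0$ on $\{\delta_m=0\}$. We use the following fact about martingale differences $e_m$ and a constant $b$:
\begin{equation}\label{fourth}
\|e_m\|\le b,\quad\sum_m\E_m\|e_m\|^2\le b^2\quad\Longrightarrow\quad\E\Big\|\sum_me_m\Big\|^4\le cb^4.
\end{equation}
It follows by summing $\|x+e\|^4\le\|x\|^4+4\|x\|^2\la x,e\ra+8\|x\|^2\|e\|^2+3\|e\|^4$ along the martingale and applying Doob's inequality.

For $k\ge0$ and $t\in[0,1]$ set $\ell_m=\|d_m\|\vee\sqrt{\delta_m}$, $t_k=4^{-k}\lfloor4^kt\rfloor$ and
\begin{gather*}
d^k_m=d_m\one_{\{\ell_m\le2^{-k}\}}-\E_m[d_m\one_{\{\ell_m\le2^{-k}\}}],\\
U^k(t)=\sum_{t_k<\tau_m\le t}S_{t-\tau_m}d^k_m,\qquad u_k=\sup_{t\le1}\|U^k(t)\|.
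\end{gather*}
Let $\mathcal I_k$ be the family of the $4^k$ intervals $(i4^{-k},(i+1)4^{-k}]\subset(0,1]$. For $I\in\mathcal I_k$ we have $\{\tau_m\in I\}\in\G_{m-1}$ and
\begin{equation}\label{length}
\sum_{\tau_m\in I}\delta_m\one_{\{\delta_m\le4^{-k}\}}\le2\cdot4^{-k}.
\end{equation}
Since $d_m^k=0$ on $\{\delta_m>4^{-k}\}$, it follows from \eqref{fourth} that
\[
B_I:=\sum_{\tau_m\in I}S_{\sup I-\tau_m}d^k_m\quad\text{satisfies}\quad\|B_I\|_{L^4}\le c\Lambda2^{-k}.
\]
Next put $z_m=\|d_m\|\one_{\{2^{-k-1}<\ell_m\le2^{-k}\}}$. Then $\|d^k_m-d^{k+1}_m\|\le z_m+\E_mz_m$ and
\[
z_m\le2^{k+1}(\|d_m\|^2+\delta_m)\one_{\{\delta_m\le4^{-k}\}}.
\]
By \eqref{length} we get $\sum_{\tau_m\in I}\E_mz_m\le8\cdot2^{-k}$. Applying \eqref{fourth} to $(z_m-\E_mz_m)\one_{\{\tau_m\in I\}}$, we find that
\[
V_I:=\sum_{\tau_m\in I}\|d^k_m-d^{k+1}_m\|\quad\text{satisfies}\quad\|V_I\|_{L^4}\le c2^{-k}.
\]
The interval $(t_k,t]$ lies in one member of $\mathcal I_k$, and $(t_k,t_{k+1}]$ is the union of at most three members of $\mathcal I_{k+1}$. Therefore
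\[
u_k\le u_{k+1}+\Lambda\max_{I\in\mathcal I_k}V_I+3\Lambda\max_{I\in\mathcal I_{k+1}}\|B_I\|.
\]
The last two terms have $L^4$-norm at most $c\Lambda^24^{k/4}2^{-k}$. Almost surely $u_k=0$ for large $k$, since the sequence is finite. Summation gives
\begin{equation}\label{small}
\|u_k\|_{L^2}\le c\Lambda^22^{-k/2}.
\end{equation}

Now put $z'_m=\|d_m\|\one_{\{\ell_m>2^{-k}\}}$, so that $\|d_m-d^k_m\|\le z_m'+\E_mz_m'$. Chebyshev's inequality gives $\sum_m\E_m\one_{\{\ell_m>2^{-k}\}}\le2\cdot4^k$. Hence, by Cauchy--Schwarz,
\[
\Big(\sum_m\E_mz'_m\Big)^2\le2\cdot4^k\sum_m\E_m\|d_m\|^2 .
\]
Also $\sum_m(z_m'-\E_mz_m')$ has $L^2$-norm at most $\theta$. So $\sum_m\|d_m-d^k_m\|$ has $L^2$-norm at most $c2^k\theta$.

Let $X^k(t)=\sum_{\tau_m\le t}S_{t-\tau_m}d^k_m$. By orthogonality $\|X^k(t)\|_{L^2}\le\Lambda\theta$, so the maximum of $\|X^k\|$ over the points $i4^{-k}$ has $L^2$-norm at most $2^k\Lambda\theta$. Since $X^k(t)=S_{t-t_k}X^k(t_k)+U^k(t)$, these bounds and \eqref{small} give
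\[
\Big\|\sup_n\|X_n\|\Big\|_{L^2}\le c\Lambda^2(2^k\theta+2^{-k/2}).
\]
If $\theta>0$, choose $k$ with $2^k\le\theta^{-2/3}<2^{k+1}$. This proves \eqref{max}.

Finally, for $n'\ge n$ write $X_{n'}=S_{\tau_{n'}-\tau_n}X_n+R_{n,n'}$. The first term converges as $n'\to\infty$. By \eqref{max}, applied to $(d_m\one_{\{m>n\}})$, we have $\sup_{n'}\|R_{n,n'}\|\to0$ in $L^2$ as $n\to\infty$. Thus $(X_n)$ is almost surely a Cauchy sequence.
\end{proof}

Fix an orthonormal basis of $H$ contained in $\D(A)$, and let $P_n$ be the orthogonal projection on the span of its first $n$ elements.

\begin{proposition}\label{prop-conv}
Let $g$ be a predictable $\mathcal H$-valued process with $\|g\|\le L$. Then $X_t=\int_0^tS_{t-s}g_s\,dM_s$ has a c\`adl\`ag version, and
\begin{equation}\label{maxcont}
\E\sup_{t\le T}\|X_t\|^2\le c\Lambda_T^6(L^2T)^{2/3}\Big(\E\int_0^T\|g_s\|^2ds\Big)^{1/3}\le c\Lambda_T^6L^2T.
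\end{equation}
\end{proposition}

\begin{proof}
Lemma~\ref{lem-max} with a dyadic grid $(\tau_m)$ and $d_m=\int_{\tau_{m-1}}^{\tau_m}S_{\tau_m-s}g_sdM_s$ gives \eqref{maxcont} with the supremum restricted to dyadic multiples of $T$. With $N=\int P_ng\,dM$, stochastic Fubini gives
\begin{equation}\label{parts}
\int_0^tS_{t-s}P_ng_s\,dM_s=N_t+\int_0^tS_{t-s}AN_s\,ds,
\end{equation}
and the right-hand side is c\`adl\`ag. The restricted estimate, applied to $(P_n-P_{n'})g$, shows that these processes are Cauchy in $L^2$ with respect to the supremum norm on $[0,T]$. Their limit is the required version.
\end{proof}

\begin{proposition}\label{prop-exist}
Let $\alpha$ and $G$ be bounded and Lipschitz. On every basis and for every $h\in H$ there is a solution $r=r^h$ with $r_0=h$ and infinite lifetime. Every local solution starting at $h$ agrees with it up to its lifetime. It is a strong Markov process whose law does not depend on the basis. As $t\downarrow0$,
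\begin{equation}\label{euler}
\E\sup_{s\le t}\|r_s-S_sh-G(h)M_s\|^2=o(t),\qquad\E r_t=S_th+t\alpha(h)+o(t).
\end{equation}
\end{proposition}

\begin{proof}
The usual Picard iteration and Gronwall argument, which only use second moments at fixed times, give a predictable mild solution, local uniqueness, uniqueness in law, and the Markov and Feller properties. Proposition~\ref{prop-conv} gives a c\`adl\`ag version, which is then strong Markov.

The second relation in \eqref{euler} follows from the mild formulation. For the first one, write $r_s-S_sh-G(h)M_s$ as
\begin{multline*}
\int_0^sS_{s-u}\alpha(r_u)du+\int_0^sS_{s-u}\big(G(r_{u-})-P_nG(h)\big)dM_u\\
+\Big(\int_0^sS_{s-u}P_nG(h)dM_u-P_nG(h)M_s\Big)-(1-P_n)G(h)M_s.
\end{multline*}
The first and third terms contribute $O(t^2)$, by boundedness and \eqref{parts}. Put $\eps_n=\|(1-P_n)G(h)\|$. By \eqref{maxcont} and Doob's inequality, the other two contribute at most $ct(\eps_n^{2/3}+\eps_n^2)+o(t)$. Now let $n\to\infty$.
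\end{proof}

We close with two facts which need only the standing assumptions.

\begin{lemma}\label{lem-cont}
Let $X\subset H$, and let $\Psi$ be a continuous map from $X\times H$ into $\R$ or $H$. Suppose that $\|\Psi(h,\gamma(h,x))\|\le c\|\gamma(h,x)\|^2$ for $F$-almost all $x$, for each $h\in X$. Then $h\mapsto\int_E\Psi(h,\gamma(h,x))F(dx)$ is continuous on $X$.
\end{lemma}

\begin{proof}
If $h_n\to h$, then every subsequence of $\gamma(h_n,\cdot)$ has a further subsequence which converges almost everywhere and is dominated in $L^2(F)$.
\end{proof}

\begin{lemma}[{cf.\ \cite[Lemmas~3.3 and 3.4]{FTT}}]\label{lem-jumps}
If $K$ is prelocally invariant, then \eqref{J} holds on $K$. Conversely, let $B\supset K$ be a Borel set with $h+\gamma(h,x)\in B$ for $F$-almost all $x$, for each $h\in K$. If a local solution satisfies $r_{t-}\in K$ on $(0,\tau]$, then $r_t\in B$ on $(0,\tau]$.
\end{lemma}

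\begin{proof}
The process $r$ jumps by $\gamma(r_{t-},x)$ at the atoms $(t,x)$ of $\mu$, and nowhere else. Put $f(h)=\int_Ed(h+\gamma(h,x),K)^2F(dx)$. Under prelocal invariance the compensation formula gives $\E\int_0^\tau f(r_{s-})ds=0$. By Lemma~\ref{lem-cont}, $f$ is continuous on $K$, so $f(h_0)=0$. For the converse, the same formula shows that the expected number of jumps into $H\setminus B$ is zero.
\end{proof}

\section{Local analysis of the invariance problem on locally closed sets}\label{sec-closed}

In this section the coefficients are locally Lipschitz and $C:=\overline K$. We call an open ball $U$ \emph{admissible} if $C\cap\overline U\subset K$ and $\alpha,G$ are Lipschitz on $\overline U$. Every point of $K$ is the center of such a ball. Once $U$ is fixed, we compose the coefficients with the metric projection on $\overline U$, which makes them bounded and Lipschitz. The solution $r^h$ of Proposition~\ref{prop-exist} then solves the original equation up to its exit time $\tau_U$ from $U$.

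For families of random variables indexed by $t\downarrow0$, possibly along a sequence, we write
\[
X_t\simeq X_t'\quad\text{if}\quad\|\E[X_t-X'_t]\|+\E\|X_t-X_t'\|^2=o(t).
\]
We will repeatedly use the following consequence of Cauchy--Schwarz:
\begin{equation}\label{rare}
\E\|R_t\|^2=o(t),\quad\Pp(\Gamma_t)=O(t)\quad\Longrightarrow\quad\E\|R_t\one_{\Gamma_t}\|=o(t).
\end{equation}

\begin{proposition}\label{prop-nec}
Let $K$ be prelocally invariant, let $U$ be admissible and let $h\in C\cap U$. Then $r^h\in C$ on $[0,\tau_U]$, and \eqref{T} and \eqref{S} hold at $h$.
\end{proposition}

\begin{proof}
Write $r=r^h$, $\tau=\tau_U$ and $\varsigma=\inf\{t:r_t\notin C\}$. By uniqueness, $\varsigma>0$ almost surely for every starting point in $C\cap U$. On $(0,\varsigma\wedge\tau]$ the left limits of $r$ lie in $C\cap\overline U\subset K$, so $r\in C$ there by Lemma~\ref{lem-jumps}. On $\{\varsigma<\tau\}$ we thus have $r_\varsigma\in C\cap U$. By the strong Markov property $r$ then stays in $C$ for a positive time after $\varsigma$, which is impossible. This proves the first claim.

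By \eqref{euler} we have $r_t\simeq\xi_t(h)$ and $\Pp(\tau<t)=O(t)$. The difference $r_t-r_{t\wedge\tau}$ vanishes outside $\{\tau<t\}$. By \eqref{euler} and optional stopping, its second moment is at most
\[
3\Big(\sup_{s\le t}\|S_th-S_sh\|^2+t\|G(h)\|^2\Big)\Pp(\tau<t)+o(t)=o(t).
\]
Hence \eqref{rare} gives $r_{t\wedge\tau}\simeq\xi_t(h)$, and \eqref{T} follows.

Now fix $j$, a sign and a small $s>0$. For $N\in\N$, Girsanov's theorem gives a measure $\mathbb Q_N\sim\Pp$ under which $r$ solves, on $[0,s/N]$, the equation with drift $\alpha\pm N\sigma^j$. Thus
\[
r_u=S_uh\pm N\int_0^uS_{u-v}\sigma^j(r_v)dv+e_u,\qquad\E_{\mathbb Q_N}\sup_{u\le s/N}\|e_u\|^2\le c/N,
\]
by \eqref{maxcont}. Take $N$ so large that $\|S_uh-h\|\le s^2$ and $\|S_u\sigma^j(h)-\sigma^j(h)\|\le s$ for $u\le s/N$, and that $\sup_u\|e_u\|\le s^2$ with positive probability. On this event $\|r_u-h\|\le cs$ for $u\le s/N$. So $r$ stays in $U$ and $r_{s/N}\in C$. Moreover $\|r_{s/N}-(h\pm s\sigma^j(h))\|\le cs^2$, with $c$ independent of $s$ and $N$. This proves \eqref{S}.
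\end{proof}

\begin{proposition}\label{prop-suff}
If \eqref{T} holds for all $h\in K$, then $K$ is prelocally invariant.
\end{proposition}

\begin{proof}
Let $U$ be an admissible ball with center $h_0\in K$, and let $r=r^{h_0}$. Enlarge the probability space by independent uniform random variables $\upsilon_1,\upsilon_2,\dots$, independent of everything else. Fix $\eps\in(0,1)$. Constants below do not depend on $\eps$.

\emph{Step 1: Construction.} For each $h\in C\cap\overline U$ choose $t_h\in(0,\eps]$ and a $C$-valued $Y^h$ such that
\[
\|\E[Y^h-\xi_{t_h}(h)]\|+\E\|Y^h-\xi_{t_h}(h)\|^2\le\eps t_h,\qquad\sup_{u\le t_h}\|S_uh-h\|\le\eps.
\]
Only the joint law of $Y^h$ and $G(h)M_{t_h}$ matters here. By the transfer theorem \cite[Theorem~6.10]{Kallenberg} we may therefore take $Y^h=f_h(G(h)M_{t_h},\upsilon_1)$ with a $C$-valued Borel function $f_h$. Countably many of the balls $B_{\eps t_h}(h)$ cover $C\cap\overline U$, and we fix an enumeration of them.

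Put $\tau_0=0$ and $Y_0=h_0$. If $\tau_{m-1}<1$ and $Y_{m-1}\in\overline U$, let $k_m$ be the center of the first ball containing $Y_{m-1}$, and set
\[
\delta_m=t_{k_m},\quad\tau_m=\tau_{m-1}+\delta_m,\quad Y_m=f_{k_m}\big(G(k_m)(M_{\tau_m}-M_{\tau_{m-1}}),\upsilon_m\big).
\]
Otherwise the construction stops: we set $\delta_m=0$, $\tau_m=\tau_{m-1}$, $Y_m=Y_{m-1}$ and $k_m=h_0$. Each $\tau_m$ takes countably many values, and $\tau_m\le2$.

Let $\G_m$ be the $\sigma$-field at time $\tau_m$ of the filtration $\mathcal F_t\vee\sigma(\upsilon_1,\dots,\upsilon_m)$, where $(\mathcal F_t)$ is the filtration of the basis. Write $\E_m=\E[\,\cdot\,|\G_{m-1}]$. Then $k_m$ and $\tau_m$ are $\G_{m-1}$-measurable, while $\upsilon_m$ and the noise after $\tau_{m-1}$ are independent of each other and of $\G_{m-1}$. Hence
\[
D_m:=Y_m-S_{\delta_m}Y_{m-1}-\delta_m\alpha(k_m)-G(k_m)(M_{\tau_m}-M_{\tau_{m-1}})
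\]
satisfies $\|\E_mD_m\|+\E_m\|D_m\|^2\le c\eps\delta_m$. The mild formulation for $r$ gives
\begin{equation}\label{error}
Y_n-r_{\tau_n}=\sum_{m\le n}S_{\tau_n-\tau_m}(a_m+d_m),
\end{equation}
where
\begin{align*}
a_m&=\E_mD_m+\int_{\tau_{m-1}}^{\tau_m}\big(\alpha(k_m)-S_{\tau_m-s}\alpha(r_s)\big)ds,\\
d_m&=D_m-\E_mD_m+\int_{\tau_{m-1}}^{\tau_m}\big(G(k_m)-S_{\tau_m-s}G(r_{s-})\big)dM_s.
\end{align*}
Here $\|a_m\|\le c\delta_m$, and the $d_m$ are martingale differences with $\E_m\|d_m\|^2\le c\delta_m$.

\emph{Step 2: The construction stops.} By Lemma~\ref{lem-max} and dominated convergence, the right-hand side of \eqref{error} converges almost surely. Since $r$ has left limits, $Y_n$ converges too. If the construction never stops, the limit lies in $C\cap\overline U$, hence in one of the covering balls, say the $i$-th. Then eventually only the first $i$ balls are used, so $\delta_m$ is bounded away from zero. This contradicts $\tau_m\le2$. Thus the construction stops at an almost surely finite index $n_*$.

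\emph{Step 3: Convergence as $\eps\to0$.} For $t\le2$ put
\[
Z(t)=\sum_{\tau_m\le t}S_{t-\tau_m}(a_m+d_m),\qquad Q(t)=\E\Big[\Big(\sum_{\tau_m\le t}\|a_m\|\Big)^2+\sum_{\tau_m\le t}\|d_m\|^2\Big].
\]
The function $Q$ is bounded. As $\tau_m$ is $\G_{m-1}$-measurable, orthogonality gives $\E\|Z(t)\|^2\le cQ(t)$. For $s\in[\tau_{m-1},\tau_m)$ and $u=s-\tau_{m-1}$ we have $Z(s)=S_u(Y_{m-1}-r_{s-u})$, whence
\[
\|k_m-r_s\|\le c\eps+\|Z(s)\|+\|S_ur_{s-u}-r_s\|.
\]
For almost all $s$, the integrands in $a_m$ and $d_m$ therefore have norm at most $c(\eps+\|Z(s)\|+\omega_\eps(s))$, where
\[
\omega_\eps(s)=1\wedge\sup_{u\le\eps\wedge s}\|S_ur_{s-u}-r_s\|+\sup_{u\le\eps}\big(\|(S_u-1)\alpha(r_s)\|+\|(S_u-1)G(r_s)\|\big).
\]
This quantity is bounded, and it tends to zero at each continuity point $s>0$ of $r$. Consequently
\[
Q(t)\le c\int_0^tQ(s)ds+c\eps+c\,\E\int_0^2\omega_\eps(s)^2ds,
\]
and Gronwall's lemma gives $Q(2)\to0$. By \eqref{error} and \eqref{max},
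\[
\E\sup_n\|Y_n-r_{\tau_n}\|^2\le c\big(Q(2)+Q(2)^{1/3}\big)\to0.
\]

\emph{Step 4: Conclusion.} Take a sequence $\eps\to0$ along which the last supremum tends to zero almost surely. Let $U'$ be the ball concentric with $U$ of half the radius, and let $\tau=1\wedge\tau_{U'}$. Eventually $\tau_{n_*}\ge\tau$, since otherwise $Y_{n_*}\notin\overline U$ while $r_{\tau_{n_*}}\in U'$. So for every $s\le\tau$ there is $n$ with $\tau_n\in[s,s+\eps]$. As $Y_n\in C$ and $r$ is right-continuous, $r_s\in C$. The left limits lie in $C\cap\overline U\subset K$.
\end{proof}

To pass between \eqref{T} and \eqref{N}, we add or remove Wiener increments by moving along the flows of the $\sigma^j$.

\begin{lemma}\label{lem-flow}
Suppose that $\sigma^j\in C^1$ for all $j$ and that \eqref{S} holds on $K$. Let $h\in K$ and $n\in\N$, and let $Y_t$ be $C$-valued with $\E\|Y_t-S_th\|^2=O(t)$. Then there are $C$-valued Borel functions $Y_t^\pm$ of $(Y_t,\beta^1_t,\dots,\beta^n_t)$ such that
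\[
Y_t^\pm\simeq Y_t\pm\sum_{j\le n}\sigma^j(h)\beta^j_t+t\rho_n(h)\pm\sum_{j\le n}D\sigma^j(h)\E[\beta^j_tY_t].
\]
\end{lemma}

\begin{proof}
Localize with an admissible ball $U$ centered at $h$, and let $\Phi^j$ be the flow of $\sigma^j$. Condition \eqref{S} implies \eqref{T} for the ordinary differential equations $\dot y=\pm\sigma^j(y)$. By Propositions~\ref{prop-suff} and \ref{prop-nec}, the flows preserve $C$ as long as they stay in $U$. Hence for small $\eps_0>0$ we obtain a map $\Phi:\R^n\times C\to C$ by setting
\[
\Phi(w,y)=\Phi^n_{w_n}\circ\dots\circ\Phi^1_{w_1}(y)\quad\text{if }|w|+\|y-h\|\le\eps_0,
\]
and $\Phi(w,y)=y$ otherwise. Taylor expansion gives
\begin{multline*}
\Phi(w,y)=y+\sum_jw_j\sigma^j(y)+\frac12\sum_jw_j^2D\sigma^j(h)\sigma^j(h)\\
+\sum_{i<j}w_iw_jD\sigma^j(h)\sigma^i(h)+R,
\end{multline*}
with
\[
\|R\|\le|w|^2\omega(|w|+\|y-h\|)+c|w|\one_{\{|w|+\|y-h\|>\eps_0\}}.
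\]
Here and below $\omega$ is a bounded function with $\omega(0+)=0$.

Insert $y=Y_t$ and $w=\pm(\beta_t^1,\dots,\beta^n_t)$, and call the result $Y_t^\pm$. The event in the indicator has probability $O(t)$, so H\"older's inequality gives $\E\|R\|+\E\|R\|^2=o(t)$. The quadratic terms are $\simeq t\rho_n(h)$. The variable $\beta^j_t(\sigma^j(Y_t)-\sigma^j(h))$ has second moment $o(t)$. Its mean is
\[
\E\big[\beta^j_t\big(\sigma^j(Y_t)-\sigma^j(S_th)\big)\big]=D\sigma^j(h)\E[\beta^j_tY_t]+o(t).
\]
This follows by Cauchy--Schwarz from the estimate
\[
\|\sigma^j(y)-\sigma^j(y')-D\sigma^j(h)(y-y')\|\le\|y-y'\|\,\omega(\|y-h\|+\|y'-h\|).
\]
Since $\E[\beta^j_tY_t]=O(t)$, the claim follows.
\end{proof}

\begin{proposition}\label{prop-TN}
Suppose that $\sigma^j\in C^1$ for all $j$ and that \eqref{J} and \eqref{S} hold on $K$. Then \eqref{T} and \eqref{N} are equivalent at each $h\in K$.
\end{proposition}

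\begin{proof}
For $n\in\N$ let $B=\{x:\|\gamma(h,x)\|>1/n\}$ and
\[
J_t=\int_0^t\!\int_B\gamma(h,x)\mu(ds,dx),\qquad\Omega_t=\{\mu((0,t]\times B)=0\}.
\]
Then $\Pp(\Omega_t^c)=O(t)$ and
\begin{equation}\label{split}
\xi_t(h)=S_th+tb_n(h)+t\rho_n(h)+\sum_{j\le n}\sigma^j(h)\beta^j_t+J_t+N_t.
\end{equation}
The remainder $N_t$ collects the other Wiener processes and the compensated small jumps. It is centered and independent of $\Omega_t$, and $\E\|N_t\|^2=v_nt$ with $v_n\to0$.

Assume \eqref{T}. Along a null sequence there are $C$-valued $Y_t\simeq\xi_t(h)$. Then $\E[\beta^j_tY_t]=t\sigma^j(h)+o(t)$, so Lemma~\ref{lem-flow} and \eqref{split} give
\[
Y^-_t\simeq S_th+tb_n(h)+J_t+N_t.
\]
On $\Omega_t$ we have $J_t=0$. By \eqref{rare}, the conditional law of $Y_t^-$ given $\Omega_t$ has mean $S_th+tb_n(h)+o(t)$ and variance at most $v_nt+o(t)$. So the inner lower limit in \eqref{N} vanishes whenever $v_n<v$.

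Assume \eqref{N} and let $\eps>0$. There are $n$ with $v_n\le\eps$ and, along a null sequence, $C$-valued $Y_t$ with
\[
\|\E Y_t-S_th-tb_n(h)\|\le\eps t,\qquad\E\|Y_t-\E Y_t\|^2\le\eps t.
\]
We take them independent of the noise, so that $\E[\beta^j_tY_t]=0$. Put $Y'_t=Y_t^+$ on $\Omega_t$. On $\Omega_t^c$ put $Y'_t=h+\gamma(h,x_1)$, where $x_1$ is the mark of the first atom of $\mu$ with mark in $B$. By \eqref{J}, $Y'_t\in C$. We have
\[
Y'_t-Y_t^+-J_t=\one_{\Omega^c_t}(h-Y_t^+)+\one_{\Omega_t^c}(\gamma(h,x_1)-J_t).
\]
The first term is $\simeq0$, because $Y^+_t$ is independent of $\Omega_t$ and tends to $h$ in $L^2$. The second term involves only later atoms, so its first and second moments are $O(t^2)$. Lemma~\ref{lem-flow} and \eqref{split} now give
\[
Y'_t-\xi_t(h)\simeq Y_t-S_th-tb_n(h)-N_t.
\]
The lower limit in \eqref{T} is therefore at most $3\eps$.
\end{proof}

\section{Local analysis of the invariance problem on locally compact sets}\label{sec-compact}

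In this section and the next, the coefficients are only continuous. For $\varphi\in\mathcal T$ put
\begin{align*}
\Ll^c\varphi(h)&=\la A^*\nabla\varphi(h),h\ra+\la\nabla\varphi(h),\alpha(h)\ra+\frac12\sum_jD^2\varphi(h)(\sigma^j(h),\sigma^j(h)),\\
\Ll\varphi(h)&=\Ll^c\varphi(h)+\int_E\big(\varphi(h+\gamma)-\varphi(h)-\la\nabla\varphi(h),\gamma\ra\big)dF,
\end{align*}
where $\gamma$ abbreviates $\gamma(h,\cdot)$. Both functions are continuous, by Lemma~\ref{lem-cont}.

\begin{proposition}\label{prop-nec2}
If $K$ is prelocally invariant, then the conditions of Theorem~\ref{thm-3} hold.
\end{proposition}

\begin{proof}
Lemma~\ref{lem-jumps} gives \eqref{J}. Let $\varphi|_K$ have a local maximum at $h$, say with $\varphi(h)=0$. Choose $\delta>0$ such that $\varphi\le0$ on $\overline K\cap B_{2\delta}(h)$ and the coefficients are bounded on $B_{2\delta}(h)$. Fix a nondecreasing $g\in C^2(\R)$, bounded with bounded derivatives, such that $g(s)=e^s-1$ for $s\le0$. For $\eps\in(0,1)$ put $\psi=\eps g(\varphi/\eps)\in\mathcal T$.

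Take a local solution in $\overline K$ starting at $h$, and shorten its lifetime $\tau$ to at most the exit time from $B_\delta(h)$. Then $\psi(r_{t\wedge\tau})\le0$ unless $r$ has made a jump of size at least $\delta$ by time $t\wedge\tau$, which has probability at most $ct$. Since $\psi\le c\eps$, It\^o's formula gives
\[
\E\int_0^{t\wedge\tau}\Ll\psi(r_s)ds\le c\eps t .
\]
Dividing by $t$ and letting $t\downarrow0$ yields $\Ll\psi(h)\le c\eps$, that is,
\[
\Ll^c\varphi(h)+\frac1{2\eps}\sum_j\la\zeta,\sigma^j(h)\ra^2+\int_E\big(\psi(h+\gamma)-\la\zeta,\gamma\ra\big)dF\le c\eps.
\]
The integrand is bounded below by $-c\|\gamma\|^2$, uniformly in $\eps$. For $\|\gamma\|\le\delta$ this follows from \eqref{J}, the inequality $e^s-1\ge s$ and Taylor's formula for $\varphi$. For $\|\gamma\|>\delta$ it follows from $|\psi|\le c$. As $\eps\to0$ the integrand tends to $-\la\zeta,\gamma\ra$. Fatou's lemma now gives \eqref{V} and \eqref{Dr}.
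\end{proof}

For the converse we use three known results.
\begin{enumerate}
\item[(a)] \cite[Theorem~4.5.4]{EK}. Let $X$ be a compact metric space, and let $\Ll_0$ be a densely defined linear operator in $C(X)$ with $\Ll_01=0$ which satisfies the positive maximum principle. Then its martingale problem has a c\`adl\`ag $X$-valued solution for each initial point.
\item[(b)] \cite[Theorem~8.2]{DZ}. A continuous square integrable $H$-valued martingale with covariation $\int\sum_js^j\otimes s^j\,dt$, where the $s^j$ are predictable, equals $\sum_j\int s^jd\beta^j$ for independent Wiener processes on an extension of the filtered space.
\item[(c)] \cite[Theorem~II.7.4]{IW}. Let $F'$ be a $\sigma$-finite measure on a standard Borel space. Suppose that the compensator of a point process is the image of $dt\otimes F'$ under a predictable map, points sent to a cemetery being discarded. Then, on an extension, the point process is the image under this map of a Poisson random measure with compensator $dt\otimes F'$.
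\end{enumerate}

\begin{proposition}\label{prop-suff2}
If $K$ is locally compact and the conditions of Theorem~\ref{thm-3} hold, then $K$ is prelocally invariant.
\end{proposition}

\begin{proof}
Given $h_0\in K$, choose $\varrho>0$ such that $X=\overline K\cap\overline{B_{4\varrho}(h_0)}$ is a compact subset of $K$. Let $\chi:H\to[0,1]$ be continuous, with $\chi(z)=1$ for $\|z\|\le\varrho$ and $\chi(z)=0$ for $\|z\|\ge2\varrho$. Put $\kappa(h)=\chi(h-h_0)$. For $\varphi\in\mathcal T$ and $h\in X$ define
\[
\Ll_0\varphi(h)=\kappa(h)\Big(\Ll^c\varphi(h)+\int_E\big[\chi(\gamma)(\varphi(h+\gamma)-\varphi(h))-\la\nabla\varphi(h),\gamma\ra\big]dF\Big).
\]
By Lemma~\ref{lem-cont}, $\Ll_0\varphi\in C(X)$.

Suppose that $\varphi|_X$ is maximal at a point $h$ with $\kappa(h)>0$. Then $\varphi|_K$ has a local maximum at $h$, and $h+\gamma\in X$ almost everywhere on $\{\chi(\gamma)>0\}$ by \eqref{J}. So \eqref{V} and \eqref{Dr} give $\Ll_0\varphi(h)\le0$. This is the positive maximum principle, and it also shows that $\Ll_0\varphi$ depends only on $\varphi|_X$. These restrictions are dense in $C(X)$ by Stone--Weierstrass. Hence (a) yields an $X$-valued solution $Y$ of the martingale problem with $Y_0=h_0$.

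By \cite[Theorem~II.2.42]{JS}, each vector $(\la\zeta_i,Y\ra)_{i\le n}$ with $\zeta_i\in\D(A^*)$ is a semimartingale whose characteristics can be read off from $\Ll_0$. In particular, $\la\zeta,Y\ra$ has drift
\[
\kappa(Y)\big(\la A^*\zeta,Y\ra+\la\zeta,\alpha_0(Y)\ra\big),\qquad\alpha_0(h):=\alpha(h)-\int_E(1-\chi(\gamma))\gamma\,dF.
\]
Take an orthonormal basis of $H$ in $\D(A^*)$. The continuous martingale parts of the coordinates of $Y$ form an $H$-valued martingale $N$ as in (b), with $s^j=\sqrt{\kappa(Y_-)}\,\sigma^j(Y_-)$. Comparing covariations shows that $\la\zeta,N\ra$ is the continuous martingale part of $\la\zeta,Y\ra$ for every $\zeta\in\D(A^*)$.

Cylinder sets determine the compensator of the jump measure of $Y$ on $H\setminus\{0\}$. It is therefore the image of $dt\,F(dx)\,du$, with $(x,u)\in E\times[0,1)$, under
\[
(x,u)\mapsto\gamma(Y_{t-},x)\one_{\{u<\kappa(Y_{t-})\chi(\gamma(Y_{t-},x))\}},
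\]
with $0$ as cemetery. By (b) and (c) we obtain Wiener processes $\beta^j$ and a Poisson random measure $\bar\mu$ on $\R_+\times E\times[0,1)$ which drive $Y$. Being defined relative to one filtration, they are independent. Let $\mu$ be the projection of $\bar\mu$ on $\R_+\times E$.

It remains to restore the discarded jumps. Put
\[
J_t=\int_0^t\!\int_{E\times[0,1)}\gamma(Y_{s-},x)\one_{\{u\ge\chi(\gamma(Y_{s-},x))\}}\bar\mu(ds,dx,du).
\]
This process has jump rate at most $\varrho^{-2}\sup_X\|G\|^2$ and compensator $\int(\alpha-\alpha_0)(Y_s)ds$. Let $\tau>0$ be the minimum of its first jump time and the exit time of $Y$ from $B_\varrho(h_0)$. On $(0,\tau]$ the process $r=Y+J$ satisfies $r_-=Y_-\in K$ and $\kappa(Y_-)=1$. It is therefore a local solution of \eqref{SPDE} with lifetime $\tau$. Lemma~\ref{lem-jumps} gives $r\in\overline K$ on $[0,\tau]$.
\end{proof}

\section{Local analysis of the invariance problem on submanifolds with corners}\label{sec-manifold}

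\begin{proposition}\label{prop-mf}
Let $K=\M$ be a finite dimensional $C^2$-submanifold with corners on which \eqref{J} holds, and let $\phi$ be a parametrization around $h=\phi(y)$. Then \eqref{V} and \eqref{Dr} hold at $h$, for all $\varphi$ as in Theorem~\ref{thm-3}, if and only if \eqref{M1}--\eqref{M5} hold at $h$. If this is so at every point, then $A$ is continuous on $\M$.
\end{proposition}

\begin{proof}
We begin with the linear coordinates used in \cite{Filipovic,FTT}. Since $\D(A^*)$ is dense, there are $\zeta_1,\dots,\zeta_m\in\D(A^*)$ with $\la\zeta_i,\partial_k\phi(y)\ra=\delta_{ik}$. The inverse function theorem and a cut-off give $\Psi=(\Psi_1,\dots,\Psi_m)\in\mathcal T^m$ with $\Psi\circ\phi=\mathrm{id}$ near $y$ and $\nabla\Psi_i(h)=\zeta_i$.

As $\Psi$ is Lipschitz, Taylor's formula for $\phi$ gives
\[
\|\Pi^\perp_{h'}(h''-h')\|\le c\|h''-h'\|^2
\]
for $h',h''\in\M$ near $h$. For $h'$ close to $h$, this extends to all $h''\in\overline\M$ with a larger constant. By \eqref{J} and Lemma~\ref{lem-cont}, the map
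\[
w(h'):=\alpha(h')-q(h')-\int_E\Pi^\perp_{h'}\gamma(h',x)F(dx)
\]
is therefore well defined and continuous on $\M$ near $h$.

For $\varphi\in\mathcal T$ put $g=\varphi\circ\phi$ and $\zeta=\nabla\varphi(h)$. Then
\begin{equation}\label{grad}
\zeta=\Pi_h^\perp\zeta+\sum_i\partial_ig(y)\eta^i_h.
\end{equation}
Suppose that all $\sigma^j(h)$ lie in $T_h\M$ and that $\la\zeta,\gamma(h,\cdot)\ra$ is integrable. By the chain rule, \eqref{Dr} is then equivalent to
\begin{equation}\label{chart}
\la A^*\zeta,h\ra+\la\zeta,w(h)\ra+\frac12\sum_jD^2g(y)(\vartheta^j,\vartheta^j)\le\int_E\sum_i\partial_ig(y)\la\eta_h^i,\gamma(h,x)\ra F(dx).
\end{equation}

Assume \eqref{M1}--\eqref{M5}, and let $\varphi|_\M$ have a local maximum at $h$. Then $\partial_ig(y)\le0$ for $i\in I(h)$ and $\partial_ig(y)=0$ for the other $i$. By \eqref{M2} we also have $D^2g(y)(\vartheta^j,\vartheta^j)\le0$. Condition \eqref{V} follows from \eqref{grad}, \eqref{M2} and \eqref{M3}. By \eqref{M4} and \eqref{grad},
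\[
\la\zeta,Ah+w(h)\ra=\sum_i\partial_ig(y)\la\eta^i_h,Ah+\alpha(h)-q(h)\ra .
\]
So \eqref{M5} gives \eqref{chart}.

Conversely, assume \eqref{V} and \eqref{Dr}. For $\zeta\in\D(A^*)$, the function $\la\zeta,\cdot-\phi(\Psi(\cdot))\ra$ agrees near $h$ with some $\varphi\in\mathcal T$, and it vanishes on $\M$ near $h$. Its gradient at $h$ is
\[
R\zeta:=\zeta-\sum_i\la\zeta,\partial_i\phi(y)\ra\zeta_i.
\]
Here $R$ is a bounded projection of $H$ onto $(T_h\M)^\perp$, so $R\D(A^*)$ is dense in that space. Thus \eqref{V} gives $\sigma^j(h)\in T_h\M$, and \eqref{chart} for $\pm\varphi$ gives
\[
\la A^*R\zeta,h\ra+\la R\zeta,w(h)\ra=0,\qquad\zeta\in\D(A^*).
\]
It follows that $\zeta\mapsto\la A^*\zeta,h\ra$ is bounded, so $h\in\D(A^{**})=\D(A)$. The same identity then gives \eqref{M4}. For $i\in I(h)$ take $\varphi=-\Psi_i$, for which $g$ is minus the $i$-th coordinate near $y$. Now \eqref{V}, \eqref{grad} and \eqref{chart} give the rest of \eqref{M2}, as well as \eqref{M3} and \eqref{M5}.

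Finally, for $h'=\phi(y')$ near $h$, the operator $P(h')=D\phi(y')D\Psi(h')$ is a projection onto $T_{h'}\M$. Condition \eqref{M4} at $h'$ yields
\[
Ah'=\sum_i\la A^*\nabla\Psi_i(h'),h'\ra\,\partial_i\phi(y')-(1-P(h'))w(h'),
\]
and the right-hand side is continuous in $h'$.
\end{proof}

\section{Global analysis of the invariance problem and proofs of the main results}\label{sec-global}

\begin{proof}[Proof of Theorem~\ref{thm-1}]
Propositions~\ref{prop-nec} and \ref{prop-suff} show that (1) and (2) are equivalent. These statements imply \eqref{J} and \eqref{S}, by Lemma~\ref{lem-jumps} and Proposition~\ref{prop-nec}. Proposition~\ref{prop-TN} then gives the equivalence with (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-2}]
Localize on the balls $B_R(0)$. By Proposition~\ref{prop-exist}, the solutions are consistent up to their exit times $\tau_R$. They define a unique solution $r$ on $[0,\tau_\infty)$, where $\tau_\infty=\lim_R\tau_R$, and $r$ is unbounded there if $\tau_\infty<\infty$.

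Put $\varsigma_0=0$ and
\[
\varsigma_{n+1}=(\varsigma_n+1)\wedge\inf\{t>\varsigma_n:\|r_t\|\ge2\Lambda_1(1+\|r_{\varsigma_n}\|)\}.
\]
Then $\varsigma_n<\tau_\infty$ for all $n$. On $(\varsigma_n,\varsigma_{n+1}]$, the processes $\alpha(r_-)$ and $G(r_-)$ are bounded by $c(1+\|r_{\varsigma_n}\|)$. Apply \eqref{maxcont} to the noise after $\varsigma_n$, conditionally on $\mathcal F_{\varsigma_n}$. With Chebyshev's inequality we obtain
\[
\Pp(\varsigma_{n+1}-\varsigma_n\le t\,|\,\mathcal F_{\varsigma_n})\le ct,\qquad t<1,
\]
where $c$ does not depend on $n$. The conditional Borel--Cantelli lemma gives $\varsigma_n\to\infty$, so $\tau_\infty=\infty$.

If $K$ is closed, every ball is admissible. Prelocal invariance then implies $r\in K$ on $[0,\tau_R]$ for all large $R$, by Proposition~\ref{prop-nec}. The converse is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Since $b_n(h)\to b(h)$, we may replace $b_n$ by $b$ in \eqref{N}. As $K\subset K[vt]$, condition \eqref{Nclassical} implies \eqref{N}. Conversely, \eqref{N} on $K$ is statement (3) of Theorem~\ref{thm-1} for the deterministic equation with coefficients $(b,0,0)$. Its solution starting at $h\in K$ therefore stays in $\overline K$ for a positive time. This solution equals $S_th+tb(h)+o(t)$, which gives \eqref{Nclassical}.
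\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm-3} and \ref{thm-4}]
Theorem~\ref{thm-3} consists of Propositions~\ref{prop-nec2} and \ref{prop-suff2}. The set $\M$ is locally compact, so Proposition~\ref{prop-mf} gives the equivalence in Theorem~\ref{thm-4} and the continuity of $A$. For a local solution in $\M$, the process $Ar_-$ is then left-continuous and pathwise locally bounded. We may thus move $A^*$ to the other side in the definition of a local solution. Since $\D(A^*)$ is dense, $r$ is a strong solution.
\end{proof}

\end{document}
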